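\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the approximate decomposition lemmas]
{The $1$-factorization and Hamilton decomposition conjectures:
a short proof of the approximate decomposition lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Csaba, K\"uhn, Lo, Osthus and Treglown proved the $1$-factorization conjecture
and the Hamilton decomposition conjecture for large graphs in four papers.
The third of these concerns graphs which resemble either two disjoint cliques
of the same order or a complete balanced bipartite graph. It shows that
prescribed `exceptional' path systems in such a graph extend to an approximate
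decomposition into Hamilton cycles (or pairs of perfect matchings).
We give a short elementary proof which treats both cases at once. It uses only
a Chernoff bound, K\"onig's edge-colouring theorem and Walecki's construction.
It also shows that the path systems need not be localized, and that the two
cliques, or the bipartite graph, may have any fixed density greater than $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}

Let $G$ be a $D$-regular graph on $n$ vertices, where $n$ is large.
Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{memoir} showed that $G$ splits
into perfect matchings if $n$ is even and $D\ge 2\lceil n/4\rceil-1$, and that
$G$ splits into Hamilton cycles and at most one perfect matching if
$D\ge\lfloor n/2\rfloor$. For large graphs, this settled the $1$-factorization
conjecture and the Hamilton decomposition conjecture of Nash-Williams.

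When $G$ is a robust expander, both statements follow from the work of K\"uhn
and Osthus~\cite{Kelly}. Otherwise $G$ is close to two disjoint copies of
$K_{n/2}$ or to $K_{n/2,n/2}$. In these two cases, the vertices and edges which
do not fit the model graph are first arranged into small path systems. One then
has to extend these systems to edge-disjoint Hamilton cycles which use up nearly
all of the graph. This step is the subject of~\cite{III}, the third of the four
papers making up~\cite{memoir}. Its main results are two approximate
decomposition lemmas~\cite[Lemmas~3.1 and~3.2]{III}, one for each case.

We give a short proof of both lemmas, by way of a common generalization
(Theorem~\ref{main}). This replaces the whole argument of~\cite{III}. The other
three papers are still needed to deduce the two conjectures.

\subsection{Overall structure of the argument}

Let $J_1,\dots,J_q$ be the prescribed path systems. The proof has three steps.
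\begin{itemize}
\item[(i)] We set aside a sparse random subgraph $R$ of $G$. In the rest of $G$
we find $q$ edge-disjoint path systems $F_1,\dots,F_q$ which cover the
non-exceptional vertices and have few paths in total.
\item[(ii)] We link the paths of $J_s$ and $F_s$ into a Hamilton cycle $H_s$.
Here we allow a linking edge to be missing from $G$, or to lie in several of
the cycles.
\item[(iii)] We remove these faults one by one. Each time, four edges of one
cycle are exchanged for four edges of the \emph{leftover graph} $L$, which
consists of the available edges that currently lie in no cycle.
\end{itemize}
Step~(iii) needs $L$ to have linear minimum degree and to expand. The first
property is automatic, since at all times each $H_s$ has just two edges at each
vertex. The second holds because there are few exchanges in total, so that $L$
always contains almost all of $R$. Hence we never have to control how often a
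particular vertex or cluster is used.

\subsection{Contribution of the current paper}

The proof in~\cite{III} encodes each $J_s$ by ordered directed matchings,
balances these with respect to a blown-up cycle, extends them to $1$-factors by
a flow argument, and then merges and reorders cycles inside sparse superregular
pairs. The balancing is done differently in the two cases. The last step relies
on lemmas from~\cite{Kelly} and on the Hamiltonicity of robust
outexpanders~\cite{KOT}. We need none of this. Nor do we use the general
approximate decomposition results which have appeared since, such as those
in~\cite{EJ,GGKLO,KKOT}.

Our ingredients have clear precedents. The plan of finding many spanning
subgraphs with few components and making them Hamiltonian with reserved random
edges is due to Frieze and Krivelevich~\cite{FK}. It was carried out for graphs
of large minimum degree, without prescribed edges, by Christofides, K\"uhn and
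Osthus~\cite{CKO} and by Ferber, Krivelevich and Sudakov~\cite{FKS}. The latter
paper is the closest to ours in method. Our expansion condition comes from
there, and Lemma~\ref{switch} adapts a rotation lemma from
\cite[Section~2]{FKS} to prescribed edges and to bipartite graphs. That lemma
builds on ideas of P\'osa~\cite{Posa} and of Sudakov and Vu~\cite{SV}.
The construction of the $F_s$ is a standard one from the study of linear
arboricity (see~\cite{ATW} and \cite[Section~1.1]{FFJ}), and a blow-up of
Walecki's construction is also used in~\cite{III}. The device of admitting
non-edges into a Hamilton cycle and then switching them out goes back to
Ore~\cite{Ore} and to Bondy and Chv\'atal~\cite{BC}.

What we add is the combination of steps~(ii) and~(iii), in which all the cycles
are built first and are then repaired from a single leftover graph. The parity
and balance conditions on the $J_s$ enter only in step~(ii), where we work in a
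complete model graph and they are easy to handle.

Sections~\ref{sec:notation} and~\ref{sec:state} contain the notation and the
statements, and Section~\ref{sec:tools} lists the three classical results that
we quote. Steps~(i) and~(ii) are carried out in Section~\ref{sec:find}, and
step~(iii) in Section~\ref{sec:switch}.

\section{Notation}\label{sec:notation}

All graphs are simple and undirected. A graph $G$ has $|G|$ vertices, $e(G)$
edges and minimum degree $\delta(G)$. For a vertex $v$ and a vertex set $X$, the
number of neighbours of $v$ in $X$ is $d_G(v,X)$, and $N_G(X)$ is the set of all
vertices with a neighbour in $X$. (So $N_G(X)$ may meet $X$.) The graph $G-H$
has vertex set $V(G)$ and edge set $E(G)\setminus E(H)$. The complete graph on
$A$ is $K_A$, and the complete bipartite graph with classes $A$ and $B$ is
$K_{A,B}$.

A \emph{path system} is a graph whose components are paths, where single
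vertices are allowed. By its \emph{paths} we always mean its components. An
\emph{$AB$-path} has one end in $A$ and the other in $B$. The terms $AA$-path,
$BB$-path and $AB$-edge are defined likewise, and a single vertex of $A$ or $B$
counts as an $AA$-path or a $BB$-path respectively. If $a$ and $b$ lie on a path
$P$, then $aPb$ is the subpath between them, traversed from $a$ to $b$.

The expression $a=b\pm c$ means $|a-b|\le c$. A hypothesis $a\ll b$ means that
$a$ is sufficiently small in terms of $b$.

\section{Statements of the main results}\label{sec:state}

Throughout, $V$ is a set of $n$ vertices which is partitioned into
$A,A_0,B,B_0$, and
\[
h:=|A|=|B|,\qquad V_0:=A_0\cup B_0,\qquad A':=A\cup A_0,\qquad B':=B\cup B_0.
\]
We speak of a \emph{$(K,m,\eps_0)$-partition} if, in addition,
$|V_0|\le\eps_0n$ and the sets $A$ and $B$ are divided into clusters
$A_1,\dots,A_K$ and $B_1,\dots,B_K$ of size $m$. A \emph{cover} is a path system
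$J$ with $V_0\subseteq V(J)\subseteq V$ in which the vertices of $V_0$ have
degree two and all other vertices have degree at most one.

\subsection{Statement for the two cliques case}

Consider a cover $J$ with no edge inside $A$ or inside $B$ and with at most
$\sqrt{\eps_0}\,n$ $AB$-paths. As in~\cite{III}, we call $J$ a \emph{Hamilton
exceptional system} if it has a positive even number of $AB$-paths, and a
\emph{matching exceptional system} if it has no $A'B'$-edge. In either case, $J$
is an \emph{exceptional system with parameter $\eps_0$}.

\begin{lemma}\label{cliques}
Let $0<1/n\ll\eps_0\ll1/K\ll\rho\ll1$ and $0\le\mu\ll1$. Let $G$ be an
$n$-vertex graph with a $(K,m,\eps_0)$-partition, and let $J_1,\dots,J_q$ be
edge-disjoint exceptional systems with parameter $\eps_0$ in $G$. Assume that
\begin{itemize}
\item[\rm(a)] $d_G(v,A_i)$ and $d_G(w,B_i)$ are both $(1-4\mu\pm4/K)m$
whenever $v\in A$, $w\in B$ and $1\le i\le K$;
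\item[\rm(b)] $q\le(1/4-\mu-\rho)n$;
\item[\rm(c)] $|A'|$ and $|B'|$ are even if some $J_s$ is a matching exceptional
system.
\end{itemize}
Then $G$ has edge-disjoint spanning subgraphs $H_1,\dots,H_q$ with
$J_s\subseteq H_s$, where $H_s$ is a Hamilton cycle if $J_s$ is a Hamilton
exceptional system, and a union of two edge-disjoint perfect matchings
otherwise.
\end{lemma}

This contains \cite[Lemma~3.1]{III}. There it is also assumed that $K$ is odd,
that each $J_s$ is localized in $V_0$ and one pair of clusters, and that all
pairs receive equally many systems.

\subsection{Statement for the bipartite case}

A \emph{balanced exceptional system with parameter $\eps_0$} is a cover which
has at most $\eps_0n$ edges, has no $AB$-edge, and has as many vertices of
degree one in $A$ as in $B$.

\begin{lemma}\label{bip}
Let $0<1/n\ll\eps_0\ll1/K\ll\rho\ll1$ and $0\le\mu\ll1$. Let $G$ be an
$n$-vertex graph with a $(K,m,\eps_0)$-partition, and let $J_1,\dots,J_q$ be
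edge-disjoint balanced exceptional systems with parameter $\eps_0$ in $G$.
Assume that
\begin{itemize}
\item[\rm(a)] $d_G(v,B_i)$ and $d_G(w,A_i)$ are both $(1-4\mu\pm4/K)m$
whenever $v\in A$, $w\in B$ and $1\le i\le K$;
\item[\rm(b)] $q\le(1/4-\mu-\rho)n$.
\end{itemize}
Then $G$ has edge-disjoint Hamilton cycles $H_1,\dots,H_q$ with
$J_s\subseteq H_s$.
\end{lemma}

This contains \cite[Lemma~3.2]{III}. There it is also assumed that $K$ is even,
that the $J_s$ are localized and spread evenly over quadruples of clusters, and
that each vertex of $A\cup B$ meets edges of at most $2\eps_0n$ of them.

\subsection{A common generalization}

Fix a \emph{model graph} $\Lambda$, which is either $K_A\cup K_B$ or $K_{A,B}$.
A cover $J$ is \emph{admissible} if it shares no edge with $\Lambda$ and one of
the following holds:
\begin{itemize}
\item[(H)] $\Lambda=K_A\cup K_B$ and $J$ has a positive even number of
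$AB$-paths;
\item[(M)] $\Lambda=K_A\cup K_B$ and $J$ has no $A'B'$-edge;
\item[(B)] $\Lambda=K_{A,B}$ and $J$ has as many vertices of degree one in $A$
as in $B$.
\end{itemize}
A \emph{completion} of $J$ is a graph $H$ with
$J\subseteq H\subseteq J\cup\Lambda$ which is a cycle with vertex set $V$ in
cases (H) and (B), and is the union of two cycles with vertex sets $A'$ and $B'$
in case~(M).

\begin{thm}\label{main}
Let $0<\rho\le1/4$, put $\eps:=\rho^4/1000$, and let $h$ be sufficiently large
in terms of $\rho$. Let $1/2+2\rho\le d\le1$ and assume that
\begin{itemize}
\item[\rm(a)] $\Gamma$ is a spanning subgraph of $\Lambda$ in which all degrees
are $(d\pm\eps)h$;
\item[\rm(b)] $J_1,\dots,J_q$ are admissible covers with at most $\eps h$
vertices each;
\item[\rm(c)] $2q\le(d-3\rho)h$.
\end{itemize}
Then there are completions $H_1,\dots,H_q$ of $J_1,\dots,J_q$ such that the sets
$E(H_s-J_s)$ are pairwise disjoint subsets of $E(\Gamma)$.
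\end{thm}

The constant $1/2$ cannot be lowered, since for $d=1/2$ the graph $\Gamma$ could
consist of two disjoint copies of $K_{h/2,h/2}$.

\begin{proof}[Proof of Lemmas~\ref{cliques} and~\ref{bip} from
Theorem~\ref{main}]
Take $\Lambda:=K_A\cup K_B$ for Lemma~\ref{cliques} and $\Lambda:=K_{A,B}$ for
Lemma~\ref{bip}. Put $\Gamma:=G\cap\Lambda$ and $d:=1-4\mu\ge1/2+2\rho$. We have
$h=Km$ and $n\le 2h/(1-\eps_0)\le2(1+\rho)h$. Summing the degree condition over
the clusters shows that all degrees in $\Gamma$ are $(d\pm4/K)h$, and
$4/K\le\eps$. Also
\[
2q\le(d-4\rho)n/2\le(d-4\rho)(1+\rho)h\le(d-3\rho)h.
\]

Each $J_s$ is admissible, and we may discard its isolated vertices. In
Lemma~\ref{cliques}, every vertex of $J_s$ then lies in $V_0$, has a neighbour
in $V_0$, or lies on an $AB$-path of length one. So
$|J_s|\le3\eps_0n+2\sqrt{\eps_0}\,n\le\eps h$. In Lemma~\ref{bip} we have
$|J_s|\le2\eps_0n\le\eps h$.

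Let $H_1,\dots,H_q$ be given by Theorem~\ref{main}. These are spanning subgraphs
of $G$. They are edge-disjoint, because the $J_s$ share no edges with each other
or with $\Gamma$. In cases (H) and (B), $H_s$ is a Hamilton cycle. In case~(M)
it consists of two even cycles by Lemma~\ref{cliques}(c), so it splits into two
perfect matchings.
\end{proof}

\section{Useful results}\label{sec:tools}

We quote three results. The first is a Chernoff bound
(see \cite[Corollary~2.3]{JLR}).

\begin{prop}\label{chernoff}
If $X$ is a binomial random variable with mean $\lambda$ and $0<a\le1$, then
$\mathbb P(|X-\lambda|\ge a\lambda)\le2e^{-a^2\lambda/3}$.
\end{prop}

The other two are due to K\"onig~\cite{Konig} and to Walecki (see~\cite{Lucas}).

\begin{prop}\label{konig}
A bipartite graph of maximum degree at most $\Delta\in\mathbb N$ has a proper
edge-colouring with $\Delta$ colours.
\end{prop}

\begin{prop}\label{walecki}
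If $k$ is even, then the edges of $K_k$ can be partitioned into $k/2$ Hamilton
paths.
\end{prop}

\section{Finding path systems and completions}\label{sec:find}

From now on we work under the hypotheses of Theorem~\ref{main}.

\subsection{Finding path systems}

We call a graph $L$ on $A\cup B$ \emph{expanding} if
\[
|N_L(X)|>(1/2+\rho)h\quad\text{for all }X\subseteq A\cup B
\text{ with }|X|\ge\rho^2h/5.
\]
The next lemma is step~(i). It does not involve the $J_s$.

\begin{lemma}\label{paths}
There are edge-disjoint spanning subgraphs $R,F_1,\dots,F_q$ of $\Gamma$ such
that
\begin{itemize}
\item[\rm(i)] every graph on $A\cup B$ which contains all but at most
$30\eps h^2$ edges of $R$ is expanding;
\item[\rm(ii)] $F_1,\dots,F_q$ are path systems with at most $5\eps h^2$ paths
in total.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an even integer $k$ with $1/\eps\le k\le2/\eps$, and put $D:=(1-\rho)dh$.
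Then $h/2\le D\le h$ and $D\ge2q$. Put each edge of $\Gamma$ into $R$ with
probability $\rho$, and put each vertex of $A\cup B$ into one of the sets
$U_1,\dots,U_k$ uniformly at random, making all choices independently.

For $v\in A\cup B$ and $i\le k$, the variable $d_{\Gamma-R}(v,U_i)$ is binomial.
Its mean is $(1-\rho)d_\Gamma(v)/k=(D\pm\eps h)/k$, which lies between $h/(3k)$
and $h/k$. So by Proposition~\ref{chernoff},
\begin{equation}\label{degrees}
d_{\Gamma-R}(v,U_i)=(D\pm2\eps h)/k
\end{equation}
fails with probability at most $2e^{-\eps^2h/(9k)}$.

Next let $X,Y\subseteq A\cup B$ satisfy $|X|\ge\rho^2h/5$ and
$|Y|\le(1/2+\rho)h$. In $\Gamma$, each vertex has at least $(\rho-\eps)h$
neighbours outside $Y$. So at least $(\rho-\eps)\rho^2h^2/10$ edges of $\Gamma$
join a vertex of $X$ to a vertex outside $Y$. The expected number of these edges
in $R$ is at least $80\eps h^2$. Hence the statement
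\begin{equation}\label{cut}
\text{at least $40\eps h^2$ edges of $R$ join a vertex of $X$ to a vertex
outside $Y$}
\end{equation}
fails with probability at most $2e^{-\eps h^2}$.

There are $2hk$ pairs $(v,i)$ and at most $2^{4h}$ pairs $(X,Y)$. As $h$ is
large, we can fix an outcome in which \eqref{degrees} and \eqref{cut} always
hold. Then (i) holds, since if a graph $L$ as in (i) failed to expand at $X$,
then \eqref{cut} would fail for $Y=N_L(X)$.

Put $\Delta:=\lfloor(D+2\eps h)/k\rfloor$. For all $i<j$, use \eqref{degrees}
and Proposition~\ref{konig} to colour the $U_iU_j$-edges of $\Gamma-R$ properly
with colours $1,\dots,\Delta$. By Proposition~\ref{walecki}, we can split the
complete graph on $\{1,\dots,k\}$ into $k/2$ Hamilton paths. For each such path
$i_1\dots i_k$ and each colour, take the edges of that colour between consecutive
sets in the sequence $U_{i_1},\dots,U_{i_k}$. They form a matching between any
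two consecutive sets, so they define a path system with vertex set $A\cup B$.

This gives $t:=k\Delta/2\ge D/2\ge q$ edge-disjoint path systems. Together they
contain all edges of $\Gamma-R$ between distinct sets $U_i$. By \eqref{degrees},
there are at least $h(1-1/k)(D-2\eps h)\ge h(D-3\eps h)$ such edges. A path
system $F$ on $2h$ vertices has $2h-e(F)$ paths, so the total number of paths is
at most
\[
2ht-h(D-3\eps h)\le h(D+2\eps h)-h(D-3\eps h)=5\eps h^2.
\]
Any $q$ of these path systems satisfy (ii).
\end{proof}

\subsection{Constructing completions}

In step~(ii), all edges of the model graph are at our disposal.

\begin{lemma}\label{complete}
Let $J$ be an admissible cover, and let $F$ be a spanning path system in
$\Lambda$ with $c$ paths. Then $J$ has a completion with at most $c+2|J|$ edges
outside $J\cup F$.
\end{lemma}

\begin{proof}
Delete the vertices of $J$ from $F$ and then add $J$. The result is a path
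system $Q$ with vertex set $V$, and all its paths have their ends in $A\cup B$.
Deleting a vertex raises the number of paths by at most one, so $Q$ has at most
$c+2|J|$ paths. We will direct these paths, arrange them cyclically, and join the
last vertex of each path to the first vertex of the next. This adds one edge per
path, so it suffices to find an arrangement in which all added edges lie in
$\Lambda$. Below, $AB$ and $BA$ denote the two directions of an $AB$-path.

In case~(H), $Q$ has the same $AB$-paths as $J$. Their number is positive and
even, so we can use the order
\[
(AA,\dots,AA),\ AB,\ (BB,\dots,BB),\ BA,\ (AB,BA,\dots,AB,BA),
\]
where each bracket may be empty.

In case~(M), each path of $Q$ is an $AA$-path inside $A'$ or a $BB$-path inside
$B'$. We form one cycle from the paths of each kind, in any order.

In case~(B), the sum of $2-d_Q(v)$ over $v\in A$ equals the same sum over
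$v\in B$. These sums count the ends of paths in $A$ and in $B$, where a trivial
path counts twice. So $Q$ has equally many $AA$-paths and $BB$-paths, and we can
use the order
\[
(AA,BB,\dots,AA,BB),\ (AB,\dots,AB).\qedhere
\]
\end{proof}

\section{Constructing edge-disjoint Hamilton cycles via switchings}
\label{sec:switch}

\subsection{Removing one edge from a completion}

To remove an unwanted edge from a cycle, we perform one rotation at each end of
the remaining path and then close it as in the usual proof of Dirac's theorem.
The pivots of the two rotations are taken from two short intervals. This ensures
that almost every vertex has the same successor on all the rotated paths.

\begin{lemma}\label{switch}
Let $H$ be a completion of an admissible cover $J$ with $|J|\le\eps h$, and let
$xy\in E(H-J)$. Let $L$ be an expanding spanning subgraph of $\Lambda-H$ with
$\delta(L)\ge2\rho h$. Then we can obtain another completion of $J$ by replacing
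$xy$ and three further edges of $H$ with four edges of $L$.
\end{lemma}

\begin{proof}
Let $C$ be the cycle of $H$ through $xy$, and let $P$ be the path $C-xy$,
directed from $x$ to $y$. Write $v^-$ and $v^+$ for the predecessor and the
successor of $v$ on $P$. Choose $S,T\in\{A,B\}$ with $x\in S$ and $y\in T$.
As $xy\in E(\Lambda)$, we have $S=T$ in cases (H) and (M), and $S\ne T$ in
case~(B). In all cases $S\cup T\subseteq V(P)$ and
\begin{equation}\label{sides}
N_\Lambda(S)=T,\qquad N_\Lambda(T)=S.
\end{equation}
Note also that every edge of $P$ at a vertex outside $V(J)$ lies in $\Lambda$.

Since $V_0\subseteq V(J)$, we have $|P|\le(2+\eps)h$. So we can partition $V(P)$
into at most $5/\rho$ intervals, each consisting of at most $\rho h/2$
consecutive vertices. Call a vertex of $P$ a \emph{pivot} if it is not in $V(J)$
and is neither first nor last in its interval. At most
$\eps h+10/\rho\le\rho h/2$ vertices of $P$ are not pivots. Hence, outside any
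one interval, each of $x$ and $y$ is joined in $L$ to at least $\rho h$ pivots.
By averaging twice, we find distinct intervals $I$ and $I'$, and sets of pivots
$U\subseteq I$ and $W\subseteq I'$ of size at least $\rho^2h/5$, such that
$xu,yw\in E(L)$ for all $u\in U$ and $w\in W$.

For $u\in U$ and $w\in W$, define a directed path with vertex set $V(P)$ by
\begin{equation}\label{rotated}
P_{uw}:=
\begin{cases}
(u^-Px)\,(uPw)\,(yPw^+)&\text{if $I$ precedes $I'$ on $P$,}\\
(u^-Pw)\,(yPu)\,(xPw^-)&\text{if $I'$ precedes $I$ on $P$.}
\end{cases}
\end{equation}
Put $w^*:=w^+$ in the first case and $w^*:=w^-$ in the second. Thus $P_{uw}$
runs from $u^-\in I$ to $w^*\in I'$, and arises from $P$ by replacing $uu^-$ and
$ww^*$ with $xu$ and $yw$. Let
\[
X:=\{u^-:u\in U\},\qquad Y:=\{w^*:w\in W\}.
\]
By \eqref{sides} we have $U\subseteq T$ and $W\subseteq S$. Since pivots lie
outside $V(J)$, it follows that $X\subseteq S$ and $Y\subseteq T$. So
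$N_L(X)\subseteq T$ and $N_L(Y)\subseteq S$. Both neighbourhoods have more than
$(1/2+\rho)h$ vertices, because $|X|=|U|$, $|Y|=|W|$ and $L$ is expanding.
Therefore the set
\[
Z:=N_L(Y)\setminus\bigl(V(J)\cup I\cup I'\cup\{x,y\}\bigr)
\]
satisfies $|Z|\ge h/2-\eps h-2\ge(1/2-\rho)h$.

Each $z\in Z$ is an inner vertex of one of the three subpaths in
\eqref{rotated}. Which of the three it is depends only on the position of $z$
relative to $I$ and $I'$. So the successor $\sigma(z)$ of $z$ on $P_{uw}$ is a
neighbour of $z$ on $P$ which \emph{does not depend on $u$ and $w$}. The map
$\sigma$ is injective, and $\sigma(Z)\subseteq T$ by \eqref{sides}. As
$|\sigma(Z)|+|N_L(X)|>h=|T|$, there is some $z\in Z$ with
$\sigma(z)\in N_L(X)$.

Now choose $u\in U$ with $u^-\sigma(z)\in E(L)$ and $w\in W$ with
$zw^*\in E(L)$. Here $z\ne u^-$ since $z\notin I$, and $\sigma(z)\ne w^*$ since
$L$ and $H$ are edge-disjoint. Then
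\[
(u^-P_{uw}z)\,(w^*P_{uw}\sigma(z))\,u^-
\]
is a cycle with vertex set $V(C)$. It arises from $C$ by replacing $xy$, $uu^-$,
$ww^*$, $z\sigma(z)$ with the edges $xu$, $yw$, $zw^*$, $u^-\sigma(z)$ of $L$.
No edge of $J$ is removed, as $xy\notin E(J)$ and $u,w,z\notin V(J)$. So
substituting this cycle for $C$ gives the required completion.
\end{proof}

\subsection{Repairing all completions}

It remains to apply Lemma~\ref{switch} until no fault is left.

\begin{proof}[Proof of Theorem~\ref{main}]
Define the \emph{defect} of completions $H_1,\dots,H_q$ of $J_1,\dots,J_q$ to be
\begin{equation}\label{defect}
\sum_{s\le q}e(H_s-J_s)-\Bigl|E(\Gamma)\cap\bigcup_{s\le q}E(H_s)\Bigr|.
\end{equation}
No $J_s$ has an edge in $\Gamma$. So the defect is a non-negative integer, and
it is zero precisely when the sets $E(H_s-J_s)$ are pairwise disjoint subsets of
$E(\Gamma)$.

Take $R,F_1,\dots,F_q$ from Lemma~\ref{paths}. For each $s$, let $H_s$ be the
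completion obtained by applying Lemma~\ref{complete} to $J_s$ and $F_s$. Then
\[
\sum_{s\le q}e\bigl(H_s-(J_s\cup F_s)\bigr)\le5\eps h^2+2q\eps h\le6\eps h^2.
\]
The $F_s$ are edge-disjoint subgraphs of $\Gamma-R$. So the defect is at most
$6\eps h^2$, and $H_1\cup\dots\cup H_q$ contains at most $6\eps h^2$ edges
of~$R$.

We now modify the completions in steps. Each step will exchange four edges of
one completion and lower the defect. Suppose that $j\ge0$ steps have been made
and that the current completions $H_1,\dots,H_q$ have positive defect. Then
$j\le6\eps h^2$. Let
\[
L:=\Gamma-(H_1\cup\dots\cup H_q).
\]
This graph contains all but at most $6\eps h^2+4j\le30\eps h^2$ edges of $R$, so
it is expanding by Lemma~\ref{paths}(i). Since every $H_s$ is $2$-regular,
\[
\delta(L)\ge(d-\eps)h-2q\ge2\rho h.
\]

As the defect is positive, some $H_s-J_s$ has an edge $xy$ which is not in
$\Gamma$ or which also lies in $H_{s'}$ for some $s'\ne s$. Apply
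Lemma~\ref{switch} to $H_s$, $J_s$, $xy$ and $L$, and replace $H_s$ by the new
completion. The sum in \eqref{defect} is unchanged. The set
$E(\Gamma)\cap\bigcup_sE(H_s)$ gains four edges of $L$. It loses at most three
edges, because by the choice of $xy$ the removal of $xy$ from $H_s$ does not
affect it. So the defect decreases, as required.

Hence the process continues until the defect is zero, and this proves the
theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} N.~Alon, V.~J.~Teague and N.~C.~Wormald, Linear arboricity and
linear $k$-arboricity of regular graphs, \emph{Graphs Combin.} \textbf{17}
(2001), 11--16.

\bibitem{BC} J.~A.~Bondy and V.~Chv\'atal, A method in graph theory,
\emph{Discrete Math.} \textbf{15} (1976), 111--135.

\bibitem{CKO} D.~Christofides, D.~K\"uhn and D.~Osthus, Edge-disjoint Hamilton
cycles in graphs, \emph{J. Combin. Theory Ser. B} \textbf{102} (2012),
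1035--1060.

\bibitem{III} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Treglown, Proof of
the $1$-factorization and Hamilton decomposition conjectures III: approximate
decompositions, arXiv:1401.4178.

\bibitem{memoir} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Treglown, Proof of
the $1$-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer.
Math. Soc.} \textbf{244} (2016), no.~1154.

\bibitem{EJ} S.~Ehard and F.~Joos, A short proof of the blow-up lemma for
approximate decompositions, arXiv:2001.03506.

\bibitem{FFJ} A.~Ferber, J.~Fox and V.~Jain, Towards the linear arboricity
conjecture, \emph{J. Combin. Theory Ser. B} \textbf{142} (2020), 56--79;
arXiv:1809.04716.

\bibitem{FKS} A.~Ferber, M.~Krivelevich and B.~Sudakov, Counting and packing
Hamilton cycles in dense graphs and oriented graphs, \emph{J. Combin. Theory
Ser. B} \textbf{122} (2017), 196--220; arXiv:1212.4667.

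\bibitem{FK} A.~Frieze and M.~Krivelevich, On packing Hamilton cycles in
$\eps$-regular graphs, \emph{J. Combin. Theory Ser. B} \textbf{94} (2005),
159--172.

\bibitem{GGKLO} A.~Gir\~ao, B.~Granet, D.~K\"uhn, A.~Lo and D.~Osthus, Path
decompositions of tournaments, arXiv:2010.14158.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs},
Wiley, 2000.

\bibitem{KKOT} J.~Kim, D.~K\"uhn, D.~Osthus and M.~Tyomkyn, A blow-up lemma for
approximate decompositions, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019),
4655--4742.

\bibitem{Konig} D.~K\"onig, \"Uber Graphen und ihre Anwendung auf
Determinantentheorie und Mengenlehre, \emph{Math. Ann.} \textbf{77} (1916),
453--465.

\bibitem{Kelly} D.~K\"uhn and D.~Osthus, Hamilton decompositions of regular
expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv.
Math.} \textbf{237} (2013), 62--146.

\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree sequences
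in digraphs, \emph{J. Combin. Theory Ser. B} \textbf{100} (2010), 367--380.

\bibitem{Lucas} \'E.~Lucas, \emph{R\'ecr\'eations Math\'ematiques}, Vol.~2,
Gauthier-Villars, 1892.

\bibitem{Ore} O.~Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly}
\textbf{67} (1960), 55.

\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete
Math.} \textbf{14} (1976), 359--364.

\bibitem{SV} B.~Sudakov and V.~H.~Vu, Local resilience of graphs, \emph{Random
Structures Algorithms} \textbf{33} (2008), 409--433.

\end{thebibliography}

\end{document}
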